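\documentclass{amsart}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\PSub}{\mathrm{PSub}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Sect}{\mathrm{Sect}_c}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Sp}{\Sigma^\infty_+}
\newcommand{\bS}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\ul}{\underline}
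\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\tfib}{tfib}
\DeclareMathOperator*{\colim}{colim}

\title{The stable homology of moduli spaces of disconnected submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the stable integral homology of the moduli space of $n$ disjoint copies of a closed manifold $P$ in a compact manifold $M$, a problem posed by Palmer. When $2\dim P\le\dim M-2$, the answer is given by a scanning map that inspects $M$ at several points at once. It is a homology isomorphism in degrees at most $n/2$, whether or not $M$ has boundary. The proof rests on a Barratt--Priddy--Quillen theorem for co$\FI$-spaces with highly cartesian cubes: their quotients by the symmetric groups have, in a range, the homology of a nilpotent space assembled from explicit infinite loop spaces. This theorem also identifies the stable homology for unlinked copies of $P$ in every codimension at least three, and for symmetric diffeomorphism groups.
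\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a compact connected smooth manifold of dimension $m$, with or without boundary, and let $P$ be a nonempty closed manifold of dimension $p\le m-3$. Let $E$ be a path component of $\Emb(P,\operatorname{int}M)/\Diff(P)$. (Throughout, $\Diff(P)$ may be replaced by any open subgroup.) We consider two situations.
\begin{itemize}
\item[(I)] We have $2p\le m-2$, and $E$ is arbitrary. For a finite set $S$, let $\PSub_S\subset E^S$ be the space of pairwise disjoint tuples. It is connected by general position.
\item[(II)] The component $E$ contains $\iota(P_0)$, for some $P_0\subset\R^m$ and some chart $\iota\colon\R^m\to M$. Let $\PSub_S$ be the component of the space of pairwise disjoint tuples which contains the unlinked tuples $(\iota_s(P_0))_{s\in S}$, the $\iota_s$ being disjoint charts isotopic to $\iota$.
\end{itemize}
The moduli space of $n$ copies of $P$ is $\Sub_n=\PSub_n/\Sy_n$. We identify its stable homology in the sense of McDuff and Segal: we map it to a space built by homotopy-theoretic means, and show that this map is a homology isomorphism in a range growing linearly with $n$.

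\subsection*{Stable homology}
When $P$ is a point, the scanning map takes configurations to compactly supported sections of the fibrewise one-point compactification of $TM$. It is a homology isomorphism in a range \cite{Mc,Se1}. For $P$ of positive dimension, Palmer \cite{Pa1} proved homological stability when $M$ has boundary and $2p\le m-3$. Gu\`es \cite{Gu} reached $2p\le m-2$ for copies lying in a ball, and proved that the mod $\ell$ homology is eventually periodic when $M$ is closed.

These theorems do not say what the stable groups are. There is still a classical scanning map, which records the tangent plane seen at a point of $M$, but Kupers \cite[\S2]{Ku} showed that it gives the wrong $H_1$ for unlinked circles in $\R^3$. Identifying the stable homology is the first open problem listed in \cite{Pa1}, where it is described as unknown unless $P$ is a point.

We modify scanning in two ways. We remember the whole of each component that we see, and we look at finitely many points simultaneously. For a pointed space $Y$, let $C(Y)$ be the space of finite configurations in $\R^\infty$ with labels in $Y$, and let $C(Y)\to Q(Y)=\Omega^\infty\Sigma^\infty Y$ be its group completion. For a closed set $A\subset M$, let $E^A\subset E$ consist of the submanifolds which miss $A$, and let $\Th(A)$ be the mapping cone of $E^A_+\to E_+$. Let $H(A)\subset C(\Th(A))$ consist of the configurations in which no two of the labelling submanifolds meet inside $A$. Form the homotopy pullback
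\[
\cG(A)=Q(E_+)\times_{Q(\Th(A))}H(A).
\]
Let $\cD_r$ be the poset of subsets of $M$ which are the disjoint union of a closed collar of $\partial M$ and at most $r$ closed $m$-discs. Put
\[
\cG^{(r)}=\operatorname*{holim}_{A\in\cD_r}\cG(A),\qquad \cG=\operatorname*{holim}_r\cG^{(r)}.
\]
Up to homotopy, a point of $\Sub_n$ is a configuration labelled by disjoint members of $E$, so it defines compatible points of all the $\cG(A)$. This gives the \emph{scanning map} $\coprod_n\Sub_n\to\cG$.

\begin{thmalpha}\label{A}
Suppose $2p\le m-2$, and put $\delta=m-2p-1$.
\begin{enumerate}
\item The components $\cG_n$ of $\cG$ are indexed by $n\in\Z$ and are nilpotent. The scanning map
\[
H_d(\Sub_n;\Z)\longrightarrow H_d(\cG_n;\Z)
\]
is split injective for all $d$, and is an isomorphism for $d\le n/2$.
\item If some member of $E$ lies in a collar of $\partial M$, so that stabilization maps exist, then all the $\cG_n$ are equivalent and $\colim_nH_*(\Sub_n;\Z)\cong H_*(\cG_0;\Z)$.
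\item The map $\cG\to\cG^{(r)}$ is $(r+1)\delta$-connected. Moreover $\cG^{(0)}\simeq Q(E_+)$ and
\[
\cG^{(1)}\simeq Q(E_+)\times_{\Sect(M;\,Q\Th(x))}\Sect(M;\Th(x)).
\]
\end{enumerate}
\end{thmalpha}

Here $\Sect$ denotes sections with compact support in $\operatorname{int}M$ of the bundle with the indicated fibre over $x$. The space $\Th(x)$ is the Thom space of $T_xM/T_xN$ over $\{N\in E: x\in N\}$. When $P$ is a point, Atiyah duality reduces $\cG^{(1)}$ to McDuff's section space.

Theorem~\ref{A} comes from a statement in which no manifold appears. Let $X$ be a co$\FI$-space, that is, a contravariant functor on finite sets and injections, with $X_\varnothing=*$. Consider the total homotopy fibres
\[
W_k(X)=\tfib_{T\subset\ul k}\ \Sp X_T,\qquad K_k(X)=\tfib_{\lambda}\ \Sp\prod_{B\in\lambda}X_B,
\]
where $\lambda$ runs over the partitions of $\ul k=\{1,\dots,k\}$. For instance, $K_1=\Sp X_1$ and $K_2=\fib(\Sp X_2\to\Sp X_1^2)$. The spectra $W_k$ govern representation stability, as in \cite{Gu}. We call $K_k$ the $k$-th \emph{cumulant} of $X$, because it is obtained from the $X_B$ as cumulants are obtained from moments.

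Let $F_X(Y)$ be the Cohen--May--Taylor space of $X$-configurations with labels in $Y$, recalled in Section~\ref{s:calc}. It satisfies $F_X(S^0)=\coprod_n(X_n)_{h\Sy_n}$. Evaluating the Goodwillie tower of $F_X$ at $S^0$ gives a natural map
\[
\sigma\colon\coprod_n(X_n)_{h\Sy_n}\longrightarrow\Gamma(X):=\operatorname*{holim}_kP_kF_X(S^0).
\]
The tower does not converge to $F_X$ at $S^0$. The next theorem says that it converges to the stable moduli space instead.

\begin{thmalpha}\label{B}
Let $0<\eps\le\frac12$. Suppose that the spectra $W_k(X)$ for $k\ge1$ and $K_k(X)$ for $k\ge2$ are $\eps k$-connective. This holds if, for every $k\ge1$, the $k$-cube $T\mapsto X_T$ is $\eps k$-cartesian.
\begin{enumerate}
\item The space $\Gamma(X)$ is the limit of a tower of principal fibrations which starts with $Q(X_{1+})$ and has $k$-th fibre $\Omega^\infty\big(K_k(X)_{h\Sy_k}\big)$. Its components $\Gamma_n(X)$ are indexed by $n\in\Z$ and are nilpotent.
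\item The map $\sigma\colon(X_n)_{h\Sy_n}\to\Gamma_n(X)$ is split injective on integral homology, and is an isomorphism in degrees $d<\eps(n+1)$.
\end{enumerate}
\end{thmalpha}

For $X=*$ this is the Barratt--Priddy--Quillen theorem, which is an input to the proof. For general $X$ no multiplication, stabilization map or locality is assumed, so the group completion theorem and the usual scanning arguments are not available.

\begin{thmalpha}\label{C}
In both situations (I) and (II), Theorem~\ref{B} applies to $X=\PSub$ with $\eps=1/h$, where $h=\max\big(2,\lfloor\frac{m-2}{m-p-2}\rfloor\big)$. Thus
\[
H_d(\Sub_n;\Z)\cong H_d(\Gamma_n(\PSub);\Z)\qquad\text{for }d\le n/h.
\]
If some member of $E$ lies in a collar of $\partial M$, the components of $\Gamma(\PSub)$ are all equivalent and $\colim_nH_*(\Sub_n;\Z)\cong H_*(\Gamma_0(\PSub);\Z)$.
\end{thmalpha}

\subsection*{Outline and strategy}
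The argument has four steps.
\begin{enumerate}
\item We prove a Blakers--Massey estimate for cumulants, and apply it to submanifolds by means of the Goodwillie--Klein disjunction theorem.
\item The same estimate shows that the cumulants are the derivatives of $F_X$.
\item We show that $F_X$ agrees with the limit of its tower on connected spaces. To reach $S^0$ we use the cubes $U\mapsto U*S^0$, in which every other vertex is connected. The failure of convergence at $S^0$ is then controlled by the failure of $B\Sy_i\to Q_0S^0$ to be a homology equivalence. This gives Theorems~\ref{B} and~\ref{C}.
\item We forbid intersections only inside a subset $A\subset M$, and apply manifold calculus in the variable $A$. This identifies $\Gamma(\PSub)$ with $\cG$ and gives Theorem~\ref{A}.
\end{enumerate}
The last section treats symmetric diffeomorphism groups.

\subsection*{Related works}
Deducing homological information on $\Sub_n$ from multiple disjunction is the idea of \cite{Gu}. Buryak \cite{Bu} proves rational representation stability for links in $\R^m$ of codimension at least three, and the ratio $\frac{m-2}{m-p-2}$ appears in his bounds. Kranhold \cite{Kr} computes the stable homology of certain spaces of finite clusters of points. Aumonier \cite{Au} uses Goodwillie calculus to extend a known scanning theorem to moduli spaces of maps into a highly connected background space. Eldred \cite{El} studies limits of Goodwillie towers through joins with finite sets.

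Proposition~\ref{p:der} is a form of the cobar formula of Arone and Ching \cite{AC}; we give a direct proof. For configuration spaces, the cumulants correspond to the spectral Lie algebras of Knudsen \cite{Kn}. The proof of Lemma~\ref{l:tree} is modelled on the tree bound for Mayer's cluster expansion \cite{Pe}. The tower in Proposition~\ref{p:tower} is dual to the filtration of an $\FI$-object by generation degree; compare \cite{Ar}.

\subsection*{Notations}
Spaces are simplicial sets, and topological spaces are replaced by their singular sets. Limits, colimits, pullbacks and fibres are homotopy ones unless called strict. A spectrum or nonempty space is \emph{$a$-connective} if $\pi_i=0$ for $i<a$. A map is \emph{$a$-connected} if its fibres are $a$-connective. A cube is \emph{$a$-cartesian} if the map from its initial vertex to the limit of the others is $a$-connected; \emph{$a$-cocartesian} is dual. An object is \emph{built from} a list of objects if it has a finite filtration with these quotients. A tower \emph{converges} to an object if the maps from that object to its stages have connectivity tending to infinity.

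We often use the \emph{Leibniz rule}: the total fibre of a tensor product of two $U$-cubes of spectra is built from terms indexed by $V\subset U$. The term for $V$ is the total fibre of a face of the first cube in the directions $V$, tensored with that of a face of the second in the directions $U\setminus V$. This follows by induction from the case of $1$-cubes.

\section{Connectivity estimates for cumulants}\label{s:conn}

We recall the generalized Blakers--Massey theorems.

\begin{thm}[{\cite[Theorems 2.5 and 2.6]{Go2}}]\label{t:BM}
Let $Z$ be a $k$-cube of spaces. Let $c_T$, for $\varnothing\ne T\subset\ul k$, be integers which are nondecreasing in $T$, and let $c$ be the minimum of $\sum_{T\in\lambda}c_T$ over the partitions $\lambda$ of $\ul k$.
\begin{enumerate}
\item If each face in the directions $T$ is $c_T$-cocartesian, then $Z$ is $(c+1-k)$-cartesian.
\item If each face in the directions $T$ containing the final vertex is $c_T$-cartesian, then $Z$ is $(c+k-1)$-cocartesian.
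\end{enumerate}
\end{thm}

Consider contravariant diagrams of spectra on a finite poset with greatest element $\hat1$. The total fibre of such a diagram $D$ is the fibre of $D(\hat1)\to\lim_{\lambda<\hat1}D(\lambda)$. For a spectrum $L$, let $L[\mu]$ be the right Kan extension of $L$ from the element $\mu$. Its value is $L$ at each $\lambda\ge\mu$ and $0$ elsewhere. Its total fibre vanishes unless $\mu=\hat1$. By adding the elements of the poset one at a time, one sees that any $D$ is built from the diagrams
\begin{equation}\label{e:elem}
L_\mu[\mu],\qquad L_\mu=\fib\Big(D(\mu)\to\lim_{\nu<\mu}D(\nu)\Big).
\end{equation}

We order partitions so that coarser is larger. For a contravariant $k$-cube of spaces $Z$ with $Z_\varnothing=*$, put $K(Z)=\tfib_\lambda\Sp\prod_{B\in\lambda}Z_B$. For a simplicial complex $\Delta$ with vertices in $\ul k$, put $Z_\Delta=\lim_{T\in\Delta}Z_T$, the empty simplex included. Write $\partial T$ for the complex of proper subsets of $T$.

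\begin{lem}\label{l:tree}
Let $k\ge2$, and suppose that $Z_T\to Z_{\partial T}$ is $c_T$-connected for $|T|\ge2$, where $c_T\ge0$. Then $K(Z)$ is built from spectra indexed by certain families $T_1,\dots,T_s$ with $|T_i|\ge2$ and $\sum_i(|T_i|-1)\ge k-1$. The spectrum indexed by such a family is $\sum_ic_{T_i}$-connective. Exactly one family has $s=1$. It gives the first step of the filtration, which is the natural map
\[
\fib(\Sp Z_{\ul k}\to\Sp Z_{\partial\ul k})\longrightarrow K(Z).
\]
\end{lem}

\begin{proof}
Let $\Delta_\lambda\subset\Delta$ consist of the simplices contained in a block of $\lambda$. Given $\Delta$, a partition $\mu$, and a parametrized spectrum $L$ over $Z_{\Delta_\mu}$, define a diagram on partitions by
\[
D(\Delta,\mu,L)(\lambda)=\colim_{Z_{\Delta_\lambda}}L\quad\text{if }\lambda\ge\mu,
\]
where $L$ is pulled back, and by $0$ otherwise. Then $K(Z)$ is the total fibre of this diagram when $\Delta$ is the full simplex, $\mu$ is discrete and $L=\bS$.

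If $\Delta=\Delta_\mu$, the diagram is $(\colim L)[\mu]$. Its total fibre is zero unless $\mu=\hat1$, and it is as connective as $L$.

Otherwise, choose a maximal simplex $T$ of $\Delta$ which is not in $\Delta_\mu$. Put $\Delta'=\Delta\setminus\{T\}$, and let $\mu'$ be obtained by merging the blocks of $\mu$ which meet $T$. The map $D(\Delta,\mu,L)\to D(\Delta',\mu,L)$ is an equivalence at $\lambda$ unless $\lambda\ge\mu'$. For $\lambda\ge\mu'$, the map $Z_{\Delta_\lambda}\to Z_{\Delta'_\lambda}$ is pulled back from $Z_T\to Z_{\partial T}$. So we have a fibre sequence
\[
D(\Delta',\mu',L\otimes L_T)\longrightarrow D(\Delta,\mu,L)\longrightarrow D(\Delta',\mu,L).
\]
Here $L_T$ has value $\fib(\Sp\Phi\to\bS)$ at a point of $Z_{\partial T}$ over which $Z_T$ has fibre $\Phi$. In particular $L_T$ is $c_T$-connective.

Iterate this decomposition; it stops because $\Delta$ shrinks. Each factor $L_T$ comes with a decrease of at most $|T|-1$ in the number of blocks, and only the terms which reach $\mu=\hat1$ contribute. The first step removes $T=\ul k$, which gives the last assertion.
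\end{proof}

\begin{cor}\label{c:cart}
If the $k$-cube of $X$ is $\eps k$-cartesian for every $k\ge1$, then $W_k(X)$ for $k\ge1$ and $K_k(X)$ for $k\ge2$ are $\eps k$-connective.
\end{cor}

\begin{proof}
For $K_k$, use Lemma~\ref{l:tree} and $\sum|T_i|\ge k$. By Theorem~\ref{t:BM}(2), the total cofibre $\Sigma^kW_k$ of the $k$-cube $\Sp X$ is $(\eps k+k)$-connective.
\end{proof}

We now turn to submanifolds. Suppose that a member $N$ of $E$ lies in a collar of $\partial M$. In situation (II) this holds whenever $\partial M\ne\varnothing$, and we take $N=\iota'(P_0)$ for a chart $\iota'$ in the collar isotopic to $\iota$. Let $u\colon M\to M$ push $M$ off $N$ along the collar. Applying $u$ and adding $N$ defines the \emph{stabilization map}
\begin{equation}\label{e:stab}
s\colon\PSub_S\longrightarrow\PSub_{S\sqcup\{*\}}.
\end{equation}
It is natural in $S$. Followed by the map forgetting $*$, it is the equivalence induced by $u$.

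\begin{thm}[{\cite[Theorem B]{GK}}]\label{t:GK}
For $k\ge2$ and $p\le m-3$, the $k$-cube $S\mapsto\Emb(P\times S,\operatorname{int}M)$ is $c_k$-cartesian, where $c_k=3-m+k(m-p-2)$.
\end{thm}

When $2p>m-2$ some of the $c_k$ are not positive, and restricting to one component requires an argument.

\begin{prop}\label{p:cart}
For $k\ge1$, the $k$-cube of $\PSub$ is $k/h$-cartesian.
\end{prop}

\begin{proof}
Write $X=\PSub$, and let $\bar X_S\subset E^S$ be the space of all pairwise disjoint tuples. The fibres of $\bar X_S\to E^S$ are fibres of $\Emb(P\times S,\operatorname{int}M)\to\Emb(P,\operatorname{int}M)^S$, and cubes of powers are cartesian for $k\ge2$. So the $k$-cube of $\bar X$ is $c_k$-cartesian for $k\ge2$. The total fibres of $X$ are unions of components of those of $\bar X$. For $k>h$ we have $c_k\ge1+k-h\ge k/h$. It therefore suffices to show that every cube of $X$ is $1$-cartesian. In situation (I) this holds because $X=\bar X$ and $c_2\ge1$. Assume that we are in situation (II).

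Suppose first that $\partial M\ne\varnothing$. For disjoint sets $S$ and $T$, let $\Phi(S,T)$ be the total fibre of the $S$-cube $S'\mapsto X_{S'\cup T}$ at a point of $X_{S\cup T}$. The point does not matter, as $X_{S\cup T}$ is connected. We claim that $\Phi(S,T)$ is connected. This is clear for $S=\varnothing$. For the inductive step, consider the fibre sequence
\[
\Phi(S\cup i,T)\longrightarrow\Phi(S,T\cup i)\longrightarrow\Phi(S,T).
\]
Choosing the base point in the image of \eqref{e:stab} shows that the second map is onto on $\pi_1$. So its fibre is connected, proving the claim. By induction on $|S|$, the space $X_{\partial S}$ is an iterated fibration with connected fibres. Hence it is connected, and $X_S\to X_{\partial S}$ is $1$-connected.

Now let $M$ be closed. Let $X'_S\subset X_S\times M$ consist of a tuple together with a point outside it. This is a bundle over $M$ whose fibre is the space $\PSub_S$ of the punctured manifold. So the cubes of $X'$ are $1$-cartesian by the first case. Over a tuple $(N_i)$, the fibres of $X'\to X$ form the cube $S\mapsto M\setminus\bigcup_{i\in S}N_i$. It is strongly cocartesian with $2$-connected edges, hence $1$-cartesian by Theorem~\ref{t:BM}(1). Thus all the maps
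\[
X'_S\longrightarrow X_S\times_{X_{\partial S}}X'_{\partial S}
\]
are $1$-connected. It follows that $X'_{\partial S}\to X_{\partial S}$ is onto on $\pi_0$, and that every total fibre of $X$ receives a $1$-connected map from a total fibre of $X'$. So it is connected.
\end{proof}

\section{The calculus step}\label{s:calc}

We use the Barratt--Eccles models \cite{BE}. A $t$-simplex of $C(Y)$ is an isomorphism class of the following data: a finite set $S$, called the \emph{support}, a labelling $S\to Y_t\setminus\{*\}$, and $t+1$ total orders on $S$. A simplicial operator acts on the labels and on the list of orders, and deletes the points whose label has become the base point. The space $Q(Y)$ is the universal simplicial group of the monoid $C(Y)$. It is a model for $\Omega^\infty\Sigma^\infty Y$, and $C(Y)\to Q(Y)$ is an equivalence for connected $Y$.

\begin{defn}[\cite{CMT}]
A $t$-simplex of $F_X(Y)$ is a $t$-simplex of $C(Y)$, with support $S$, together with a $t$-simplex of $X_S$. When points are deleted, one applies the structure maps of $X$.
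\end{defn}

Thus $F_*=C$, and there are natural maps $F_X\to C\to Q$. For a set $L$ we have $F_X(L_+)=\coprod_n(X_n\times L^n)_{h\Sy_n}$, and in general $F_X(Y)$ is the realization of $[t]\mapsto F_X(Y_t)$. The filtration by the size of the support shows that $F_X$ preserves equivalences in $X$ and in $Y$. Its quotients are
\begin{equation}\label{e:quot}
(X_{j+}\wedge Y^{\wedge j})_{h\Sy_j}.
\end{equation}

We recall what we need from \cite{Go3}. For a homotopy functor $F$ on pointed spaces, $T_kF(Y)$ is the limit of $F(U*Y)$ over the nonempty $U\subset\ul{k+1}$, and $P_kF=\colim_iT_k^iF$. So $P_k$ commutes with finite limits, and \emph{$P_kF$ depends only on the values of $F$ on connected spaces}. Put $P_\infty F=\lim_kP_kF$. If $F$ is reduced and preserves filtered colimits, there is a natural fibre sequence
\begin{equation}\label{e:princ}
P_kF(Y)\longrightarrow P_{k-1}F(Y)\longrightarrow\Omega^\infty\Sigma(\partial_kF\otimes Y^{\wedge k})_{h\Sy_k}.
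\end{equation}
The spectrum $\partial_kF$ is the coefficient of the multilinearization of the cross effect $\mathrm{cr}_kF$ \cite[Lemma 2.2, \S5 and Theorem 6.1]{Go3}.

\begin{lem}\label{l:an}
Let $b\in\{-1,0,1\}$, and let $F$ be a homotopy functor from $(1-b)$-connective pointed spaces to simply connected pointed spaces. Suppose that $\Sigma^\infty F$ has an exhaustive filtration, or a convergent tower, with layers $(L_j\otimes Y^{\wedge j})_{h\Sy_j}$ for $j\ge1$, where $L_j$ is $\max(0,1+bj)$-connective.

Then $F$ takes a strongly cocartesian cube whose edges have connectivities $e_i\ge1-b$ to a $\big(1+\sum(e_i+b)\big)$-cartesian cube. Moreover $F\to P_kF$ is $(k+2)$-connected.
\end{lem}

\begin{proof}
Consider a face in the directions $T\ne\varnothing$. By the Leibniz rule, the total fibre of $\Sigma^\infty Y^{\wedge j}$ on this face is $\sum_Te_i$-connective, and it vanishes if $j<|T|$. So the total fibre of $\Sigma^\infty F$ is $\big(1+\sum_T(e_i+b)\big)$-connective. All spaces involved are simply connected, so by the Hurewicz theorem the image of the face under $F$ is $\sum_T(e_i+b+1)$-cocartesian. Theorem~\ref{t:BM}(1) gives the first claim.

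If $Y$ is $(1-b+i)$-connective, it follows that $F(Y)\to T_kF(Y)$ is $(1+(k+1)(1+i))$-connected. Each join with a nonempty set raises connectivity by one, and each limit over a punctured $(k+1)$-cube loses at most $k$. Hence all the maps $T_k^iF\to T_k^{i+1}F$ are $(k+2)$-connected.
\end{proof}

\begin{prop}\label{p:der}
For every co$\FI$-space $X$ with $X_\varnothing=*$, there is an $\Sy_k$-equivariant equivalence $\partial_kF_X\simeq K_k(X)$, natural in $X$.
\end{prop}

\begin{proof}
If $Y$ has only the base simplex in degrees below $c$, so does $F_X(Y)$. Hence $F_X$ preserves connectivity, and the case $k=1$ follows from \eqref{e:quot}.

Let $k\ge2$, and let $Y_1,\dots,Y_k$ be $c$-connective, with $c\ge2$. Call a natural map \emph{close} if it is $((k+1)c-a)$-connected for a constant $a$ independent of $c$. A close map induces an equivalence of multilinearizations. Put $Z_T=F_X(\bigvee_{i\in T}Y_i)$, so that $\mathrm{cr}_kF_X$ is the total fibre of $Z$. By Lemma~\ref{l:an} with $b=-1$, the map $Z_T\to Z_{\partial T}$ is $(1+|T|(c-1))$-connected. Consider
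\[
\Sigma^\infty\mathrm{cr}_kF_X\longrightarrow\fib(\Sp Z_{\ul k}\to\Sp Z_{\partial\ul k})\longrightarrow K(Z).
\]
The first map is close because $Z_{\partial\ul k}$ is $c$-connective. The second is close by Lemma~\ref{l:tree}, because a family with $s\ge2$ has $\sum|T_i|\ge k+1$.

Let $\tilde X_T\simeq X_T$ be the product of $X_T$ with the contractible simplicial set of lists of orders on $T$. Labelling each $i$ by a simplex of $Y_i$ defines a map of cubes $\tilde X_T\times\prod_{i\in T}Y_i\to Z_T$. We obtain a map
\[
K_k(X)\otimes\Sp\textstyle\prod_iY_i\longrightarrow K(Z).
\]
Pass to the summands which are reduced in every variable. For a block $B$, the part of $\Sp Z_B$ which is reduced in the variables of $B$ is filtered by summands of \eqref{e:quot}. The $j$-th quotient is zero for $j<|B|$, is $\Sp X_B\otimes\bigwedge_BY_i$ for $j=|B|$, and is always $jc$-connective. Taking tensor products over blocks, and then the total fibre over partitions, shows that the second map in
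\[
\Sigma^\infty\mathrm{cr}_kF_X\longrightarrow K(Z)^{\mathrm{red}}\longleftarrow K_k(X)\otimes Y_1\wedge\dots\wedge Y_k
\]
is close. The first is close as well, and so is $\mathrm{cr}_kF_X\to\Omega^\infty\Sigma^\infty\mathrm{cr}_kF_X$ by the Freudenthal theorem. All these maps are symmetric in the $Y_i$ and natural in $X$.
\end{proof}

\section{From cumulants to stable homology}\label{s:main}

In this section $X$ satisfies the hypotheses of Theorem~\ref{B}, and $F=F_X$. By \eqref{e:elem}, $\Sp X_n$ is built from $\bS$ and copies of the $W_j$ with $j\ge1$. So each $X_n$ is connected.

\subsection{The fibres over $Q(Y)$}

\begin{prop}\label{p:tower}
Let $\Lambda\to Q(Y)$ be a map from a Kan complex. There is a natural tower converging to $\Sp\big(\Lambda\times_{Q(Y)}F(Y)\big)$ whose layers $G_j$, $j\ge0$, have natural maps
\[
\gamma_j\colon G_j\longrightarrow(W_j\otimes Y^{\wedge j})_{h\Sy_j}\otimes\Sp\Lambda
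\]
with the following properties.
\begin{enumerate}
\item If $Y$ is connected, $\gamma_j$ is an equivalence.
\item If $Y=S^0$ and $\Lambda$ is the component $Q_nS^0$, with $n\ge0$, the cofibre of $\gamma_j$ is $\eps(n+1)$-connective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B=\Lambda\times_{Q(Y)}C(Y)$, defined with a path space so that $B\to C(Y)$ is a Kan fibration. For a co$\FI$-spectrum $V$, put
\[
V\langle B\rangle=\Big|[t]\mapsto\bigoplus_{b\in B_t}V_{\operatorname{supp}b}\Big|.
\]
This construction preserves colimits and connectivity in $V$. Take $V=\Sp X$. Then $V\langle B\rangle$ is the suspension spectrum of the strict pullback of $F(Y)$ to $B$, which is the spectrum in the statement.

Let $V^{\le j}_S$ be the limit of the $V_T$ over $T\subset S$ with $|T|\le j$. The fibre of $V_S\to V_S^{\le j}$ is built from copies of the $W_i$ with $i>j$. So the tower $V^{\le j}\langle B\rangle$ converges to $V\langle B\rangle$. The fibre of $V^{\le j}\to V^{\le j-1}$ is right Kan extended from the $\Sy_j$-spectrum $W_j$. It is therefore
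\[
S\longmapsto\big(W_j\otimes\mathrm{Inj}(\ul j,S)_+\big)_{h\Sy_j},
\]
where restriction to $S'\subset S$ sends an injection to the base point unless its image lies in $S'$. Hence
\[
G_j=(W_j\otimes B^{[j]})_{h\Sy_j}.
\]
Here a non-base simplex of $B^{[j]}$ is a simplex of $B$ with $j$ distinct ordered marked points in its support, and a face which deletes a marked point is the base point. The labels of the marked points and the projection $B\to\Lambda$ define an equivariant map
\begin{equation}\label{e:marked}
B^{[j]}\longrightarrow Y^{\wedge j}\wedge\Lambda_+.
\end{equation}
This induces $\gamma_j$.

(1) Let $C_j(Y)$ be defined like $C(Y)$, but with $j$ additional unlabelled points $1,\dots,j$ included in the orders. Labelling these points defines $a\colon Y^j\times C_j(Y)\to C(Y)$. The space $B^{[j]}$ is the quotient of $a^*B$ by the part lying over the fat wedge of $Y^j$. The map $a(*,-)$ only forgets a contractible choice, so it is an equivalence. As $Y$ is connected, $a(y,-)\colon C_j(Y)\to C(Y)\to Q(Y)$ is then an equivalence for every vertex $y$. Consequently, for any subcomplex $Y'\subset Y^j$, the projection
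\[
a^*B|_{Y'}=(Y'\times C_j(Y))\times_{Q(Y)}\Lambda\longrightarrow Y'\times\Lambda
\]
has contractible fibres. Applying this to $Y^j$ and to the fat wedge shows that \eqref{e:marked} is an equivalence.

(2) Now $B\simeq B\Sy_n$. For $j>n$ the source of $\gamma_j$ vanishes and its target is $\eps j$-connective. For $j\le n$, the map \eqref{e:marked} is $(B\Sy_{n-j})_+\to(Q_nS^0)_+$. The map $H_d(B\Sy_i)\to H_d(Q_nS^0)$ is injective for all $d$ and bijective for $2d\le i$, by Nakaoka's theorem \cite{Na} and the Barratt--Priddy--Quillen theorem \cite{BP}. So the cofibre of $\gamma_j$ has connectivity at least $\eps j+\frac12(n-j+1)\ge\eps(n+1)$.
\end{proof}

\begin{cor}\label{c:conv}
For connected $Y$, the map $F(Y)\to P_\infty F(Y)$ is an equivalence.
\end{cor}

\begin{proof}
We may assume that $Y$ has one vertex. The map $F(Y_t)\to C(Y_t)$ is then an isomorphism for $t=0$, and it is $1$-connected for all $t$ because the $X_n$ are connected. So its realization is $2$-connected, and $\fib(F(Y)\to Q(Y))$ is simply connected. By Proposition~\ref{p:tower}(1) with $\Lambda=*$, this fibre satisfies the hypotheses of Lemma~\ref{l:an} with $b=0$. Its tower therefore converges to it. Since $P_kQ\simeq Q$ for $k\ge1$, and $Q(Y)$ is connected, the same holds for $F$.
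\end{proof}

\subsection{Passing to $S^0$}
Let $G$ be a covariant functor from the poset of finite subsets of $\mathbb N$ to spectra. Write $\tau_UG$ for the total fibre of its restriction to the subsets of $U$.

\begin{defn}
The functor $G$ is \emph{$a$-tame} if every $\tau_UG$ is $a$-connective, and the connectivity of $\tau_UG$ tends to infinity with $|U|$.
\end{defn}

\begin{lem}\label{l:tame}
Homotopy orbits preserve $a$-tameness. The tensor product of an $a$-tame and a $b$-tame functor is $(a+b)$-tame. The limit of a tower with $a_s$-tame layers, where $a_s\ge a$ and $a_s\to\infty$, is $a$-tame.
\end{lem}

\begin{proof}
The first and last claims hold because $\tau_U$ commutes with colimits and limits. The total fibre of any face of $G$ in the directions $V$ is built from spectra $\Sigma^{|V'\setminus V|}\tau_{V'}G$ with $V'\supset V$. The second claim now follows from the Leibniz rule, since one of $V$ and $U\setminus V$ has at least $|U|/2$ elements.
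\end{proof}

Put $Y_U=U*S^0$. Thus $Y_\varnothing=S^0$, and $Y_U$ is connected for $U\ne\varnothing$. The spectrum $\tau_U\Sigma^\infty Y$ is $\bS$ for $|U|\le1$ and is zero otherwise, so $\Sigma^\infty Y$ is $0$-tame. Fix $n\ge0$, let $\Lambda=Q_nS^0$, and put
\[
\Phi(U)=\Lambda\times_{Q(Y_U)}F(Y_U),\qquad\Psi_k(U)=\Lambda\times_{Q(Y_U)}P_kF(Y_U)\quad(1\le k\le\infty).
\]

\begin{prop}\label{p:tame}
The functor $\Sp\Psi_\infty$ is $0$-tame.
\end{prop}

\begin{proof}
Put $\Psi_0=\Lambda$, $K'_1=W_1$, and $K'_k=K_k$ for $k\ge2$. Let $L_k(U)=(K'_k\otimes Y_U^{\wedge k})_{h\Sy_k}$. This functor is $a_k$-tame, where $a_k=\lceil\eps k\rceil\ge1$. By \eqref{e:princ} and Proposition~\ref{p:der}, there are natural fibre sequences
\[
\Psi_k\longrightarrow\Psi_{k-1}\longrightarrow R_k:=\Omega^\infty\Sigma L_k.
\]
For $k=1$ we use here that $P_1F(Y)\to Q(Y)$ is induced by $\Sp X_1\to\bS$, whose fibre is $W_1$.

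For a $1$-connective spectrum $L$, the Goodwillie tower of $\Sigma^\infty\Omega^\infty$ converges at $L$ and has layers $(L^{\otimes s})_{h\Sy_s}$, $s\ge1$ \cite{AK}. By Lemma~\ref{l:tame}, $\Sigma^{-1}\Sigma^\infty R_k$ is therefore $a_k$-tame.

The space $R_k$ is simply connected, so the Eilenberg--Moore tower of the fibre sequence converges to $\Sp\Psi_k$. (All spectra here are connective, so this can be checked on integral homology, where it follows from \cite{Dw}.) Its layers are
\[
\Sp\Psi_{k-1}\otimes(\Sigma^{-1}\Sigma^\infty R_k)^{\otimes s},\qquad s\ge0.
\]
The constant functor $\Sp\Psi_0$ is $0$-tame. By induction, $\Sp\Psi_k$ is $0$-tame and the fibre of $\Sp\Psi_k\to\Sp\Psi_{k-1}$ is $a_k$-tame. The map $\Psi_k\to\Psi_{k-1}$ is $a_k$-connected and $a_k\to\infty$, so $\Sp\Psi_\infty\simeq\lim_k\Sp\Psi_k$. Lemma~\ref{l:tame} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
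The sufficient condition in the statement is Corollary~\ref{c:cart}. The tower in (1) is given by \eqref{e:princ} and Proposition~\ref{p:der}. Preceded by $QS^0$, it is a tower of principal fibrations whose fibres are connected, with connectivity tending to infinity. Hence $\pi_0\Gamma(X)=\Z$ and the components are nilpotent.

For (2), note that $\Phi(\varnothing)\to\Psi_\infty(\varnothing)$ is the map $\sigma\colon(X_n)_{h\Sy_n}\to\Gamma_n(X)$. By Corollary~\ref{c:conv}, $\Phi(U)\to\Psi_\infty(U)$ is an equivalence for $U\ne\varnothing$. So, for \emph{every} $U$,
\begin{equation}\label{e:key}
\operatorname{cofib}(\Sp\sigma)\simeq\operatorname{cofib}\big(\tau_U\Sp\Phi\longrightarrow\tau_U\Sp\Psi_\infty\big).
\end{equation}
Put $N=\eps(n+1)$. By Proposition~\ref{p:tame}, we can choose $U$ with $|U|>n$ such that $\tau_U\Sp\Psi_\infty$ is $N$-connective.

Apply $\tau_U$ to the tower of Proposition~\ref{p:tower}. On the target of $\gamma_j$, the result vanishes for $j<|U|$ by the Leibniz rule, and is $\eps j$-connective for all $j$. So it is $N$-connective. The map $\gamma_j$ is an equivalence at every vertex but $\varnothing$, where its fibre is $(N-1)$-connective. Hence each $\tau_UG_j$ is $(N-1)$-connective, and so is $\tau_U\Sp\Phi$. By \eqref{e:key}, the cofibre of $\Sp\sigma$ is $N$-connective.

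It remains to find a left inverse for $\Sp\sigma$. We use the James--Hopf map \cite{CMT}
\[
F(Y)\longrightarrow Q\big((X_{n+}\wedge Y^{\wedge n})_{h\Sy_n}\big).
\]
It sends a simplex to the configuration of the $n$-element subsets of its support, ordered lexicographically and labelled by the restricted data. Its target is $n$-excisive in $Y$, so it factors through $P_nF$. For $Y=S^0$, its restriction to $(X_n)_{h\Sy_n}$ is the unit map. Its adjoint therefore gives a left inverse of $\Sp\sigma$, natural in $X$.
\end{proof}

\subsection{The case of a manifold with boundary}

\begin{prop}\label{p:stab}
Suppose given maps $s\colon X_S\to X_{S\sqcup\{*\}}$, natural in $S$, whose composite $u\colon X\to X$ with the map forgetting $*$ is an equivalence. Then the induced maps $(X_n)_{h\Sy_n}\to(X_{n+1})_{h\Sy_{n+1}}$ correspond under $\sigma$ to a self-equivalence of $\Gamma(X)$ which takes $\Gamma_n$ to $\Gamma_{n+1}$ for all $n\in\Z$.
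\end{prop}

\begin{proof}
Define $F(Y)\times Y\to F(Y)$ by applying $s$, giving the new point the specified label, and placing it last in every order. Each vertex $y$ of $Y$ then gives a map $s_y\colon F(Y)\to F(Y)$, which covers translation by $y$ in $Q(Y)$. When $y$ is the base point, $s_y$ is the equivalence induced by $u$. So $s_y$ is an equivalence whenever $Y$ is connected.

The construction of $P_kF(S^0)$ takes place in spaces under $S^0$, which have a preferred second vertex $y$. Thus $s_y$ induces compatible self-maps of the $P_kF(S^0)$. They are equivalences because, after the first stage of that construction, only connected spaces occur.
\end{proof}

Theorem~\ref{C} follows from Proposition~\ref{p:cart}, Theorem~\ref{B}, and Proposition~\ref{p:stab} applied to \eqref{e:stab}.

\section{Scanning at several points}\label{s:scan}

We now assume $2p\le m-2$. Put $q=m-p$, so that $\delta=2q-1-m\ge1$. For a closed set $A\subset M$, define a co$\FI$-space by
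\[
X(A)_S=\{(N_i)\in E^S: N_i\cap N_{i'}\cap A=\varnothing\text{ for }i\ne i'\}.
\]
It is contravariant in $A$, and $X(M)=\PSub$. We use two standard facts.

\smallskip
\emph{Shrinking.} Consider an open subset of $E^k$ defined by conditions of the form $N_i\cap A=\varnothing$ or $N_i\cap N_{i'}\cap A=\varnothing$. If $A$ is a regular neighbourhood of $A'$, replacing $A$ by $A'$ does not change its weak homotopy type. Indeed, a compact family which satisfies the conditions for $A'$ satisfies them for a small neighbourhood of $A'$, and an ambient isotopy shrinks $A$ into that neighbourhood. In particular, any $A\in\cD_r$ can be replaced by the set of centres of its discs.

\smallskip
\emph{General position.} Let $C_1,\dots,C_j$ be disjoint compact submanifolds of $M$, and let $I\subset\ul k\times\ul j$. Consider the closed set of tuples in $E^k$ for which there exist points $x_a\in C_a$ with $x_a\in N_i$ for all $(i,a)\in I$. It has codimension at least $c=q|I|-\sum\dim C_a$, in the sense that the inclusion of its complement in any open subset of $E^k$ is $(c-1)$-connected. This is parametric transversality: one can perturb each $N_i$ separately by diffeomorphisms of $M$, and these move distinct interior points independently.

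\subsection{The local calculation}
We first make $H(A)$ precise. Take $\Th(A)$ to be the simplicial mapping cone of $E^A_+\to E_+$. A non-base $t$-simplex of $\Th(A)\wedge Y$ then has an underlying family $\Delta^t\to E$. Let $H(A;Y)\subset C(\Th(A)\wedge Y)$ consist of the simplices whose labels, at each point of $\Delta^t$, do not meet one another inside $A$. Put
\[
\cG(A;Y)=Q(E_+\wedge Y)\times_{Q(\Th(A)\wedge Y)}H(A;Y).
\]
The spaces $H(A)$ and $\cG(A)$ of the introduction are the values at $Y=S^0$. The same condition on labels defines $F_{X(A)}(Y)$ as a subspace of $C(E_+\wedge Y)$. So there are natural maps
\[
F_{\PSub}(Y)\longrightarrow F_{X(A)}(Y)\longrightarrow\cG(A;Y).
\]
For $Y=S^0$ these define the scanning map.

\begin{prop}\label{p:local}
For $A\in\cD_r$ there is an equivalence $\Gamma(X(A))\simeq\cG(A)$, natural in $A$ and compatible with the maps from $F_{X(A)}(S^0)$. For $A\in\cD_1$, the inclusion $\Th(A)\to H(A)$ is an equivalence.
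\end{prop}

\begin{proof}
We show that both maps in
\[
P_\infty F_{X(A)}(S^0)\longrightarrow P_\infty\cG(A;-)(S^0)\longleftarrow\cG(A;S^0)
\]
are equivalences.

For the first, it suffices to show that $F_{X(A)}(Y)\to\cG(A;Y)$ is an equivalence for connected $Y$. This is a version of McDuff's fibration argument. The space $\Th(A)\wedge Y$ is the diagonal of a simplicial object
\[
[t]\longmapsto(E_+\wedge Y)\vee Z_t,\qquad Z_t=(E^A_+\wedge Y)^{\vee t}.
\]
Applying $C$ gives a simplicial space $\mathcal C_\bullet$. The condition on labels defines $\mathcal H_\bullet\subset\mathcal C_\bullet$, with $\mathcal H_0=F_{X(A)}(Y)$ and $|\mathcal H_\bullet|\simeq H(A;Y)$. For each vertex $v\colon[0]\to[t]$, consider
\[
(v^*,\mathrm{pr})\colon\mathcal H_t\longrightarrow\mathcal H_0\times C(Z_t).
\]
One of the vertices collapses $Z_t$. For that vertex the map is an equivalence, because $C$ takes wedges to products and the condition does not involve the labels in $Z_t$. To see this, work degreewise in the labels: the condition then selects a union of components. It follows that $\mathcal H_0$ is the fibre of $\mathrm{pr}$. Every $v^*$ is the identity on $\mathcal H_0$, and $C(Z_t)$ is connected, so $(v^*,\mathrm{pr})$ is an equivalence for every $v$.

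The same holds for $\mathcal C_\bullet$. Hence all the naturality squares of $\mathcal H_\bullet\to\mathcal C_\bullet$ are cartesian. By \cite[Proposition 1.6]{Se2}, this implies $\mathcal H_0\simeq\mathcal C_0\times_{|\mathcal C_\bullet|}|\mathcal H_\bullet|$. The right side is $\cG(A;Y)$, since $C\simeq Q$ on connected spaces.

For the second map, the two terms involving $Q$ are linear in $Y$, so we need only treat $H(A;-)$. Let $\mathrm{Cyl}$ be the mapping cylinder of $E^A\to E$, and let $R_j\subset\mathrm{Cyl}^j$ be the preimage of $X(A)_j$. Let $\partial R_j\subset R_j$ be the part where some coordinate lies in the free end of the cylinder. In the filtration of $H(A;Y)$ by the size of the support, the $j$-th stage is obtained by attaching the homotopy orbits of the pair
\[
(R_j,\partial R_j)\times(Y^j,\text{fat wedge}).
\]
Let $z$ be the set of centres of the discs of $A$. Apply shrinking to the $j$ pieces of $\partial R_j$ and to their intersections. This shows that $(R_j,\partial R_j)$ is equivalent to the pair
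\[
\big(X(z)_j,\ \{\text{some }N_i\text{ misses }z\}\big),
\]
which is $(qj-1)$-connected by general position. As $q\ge3$, the space $H(A;Y)$ is simply connected for all $Y$. Lemma~\ref{l:an} applies with $b=1$ and $L_j=\Sigma^\infty(R_j/\partial R_j)$, so the tower of $H(A;-)$ converges to it at $S^0$.

Finally, if $j>|z|$, then in every tuple of $X(z)_j$ some $N_i$ misses $z$. So the filtration is constant up to equivalence from stage $|z|$ on. This gives the last assertion.
\end{proof}

\subsection{Calculus in the ambient manifold}

\begin{prop}\label{p:amb}
Let $k\ge2$. Put $G(A)=K_k(X(A))_{h\Sy_k}$ and $G^{(r)}=\lim_{A\in\cD_r}G(A)$. Then $G^{(r)}$ is $(k-1)\delta$-connective, and the fibre of $G(M)\to G^{(r)}$ is $(r+1)\delta$-connective.
\end{prop}

\begin{proof}
Extend $G$ to open sets $V\supset\partial M$ by taking the limit over compact $A\subset V$. The extension takes increasing unions to limits. By isotopy extension, it takes isotopy equivalences to equivalences. So it is a good cofunctor in the sense of \cite{We}.

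Its $r$-th Taylor approximation at $M$ is the limit of its values on the disjoint unions $V$ of an open collar and at most $r$ open balls. This limit is $G^{(r)}$: the members of $\cD_r$ are cofinal among the compact subsets of each such $V$, and the $V$ containing a given member of $\cD_r$ form a cofiltered poset.

We use the following two results. They apply to spectra by considering $\Omega^\infty\Sigma^NG$ for all $N$; for boundaries see \cite[\S10]{We} and \cite[\S5]{GW}.
\begin{itemize}
\item[(a)] Suppose that there are constants $\rho>m$ and $c$ with the following property. Whenever disjoint handles $B_1,\dots,B_j$ of indices $i_1,\dots,i_j$ are attached to a compact codimension zero submanifold $A$, the cube $T\mapsto G(A\cup\bigcup_{a\in T}B_a)$ has $(c+\sum_a(\rho-i_a))$-connective total fibre. Then the tower $G^{(r)}$ converges to $G(M)$ \cite[Theorem 2.3]{GW}.
\item[(b)] The fibre of $G^{(j)}\to G^{(j-1)}$ is a spectrum of compactly supported sections over the $jm$-manifold of $j$-element subsets $z\subset\operatorname{int}M$. The value over $z$ is, after shrinking, $\tfib_{T\subset z}G(T)$ \cite[Theorem 8.5 and Proposition 9.1]{We}.
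\end{itemize}
Write $X_\lambda(A)=\prod_{B\in\lambda}X(A)_B\subset E^k$.

\smallskip
\emph{Convergence.} In (a), shrink each handle to its core $C_a$. The cube of spaces $X_\lambda$ then consists of the intersections of the open subsets $X_\lambda(A\cup C_a)$ of $X_\lambda(A)$. A tuple outside their union has, for every $a$, two members through a common point of $C_a$. This has codimension at least $\sum_a(2q-i_a)$. So the total fibre of $\Sp X_\lambda$ is $\sum_a(2q-1-i_a)$-connective. Taking the total fibre over $\lambda$ loses at most $k-1$, and homotopy orbits lose nothing. Thus (a) applies with $\rho=2q-1>m$ and $c=1-k$.

\smallskip
\emph{The layers.} We have $G^{(0)}=0$, since $\lambda\mapsto X_\lambda(\varnothing)$ is constant. Let $z=\{z_1,\dots,z_j\}$ with $j\ge1$. By (b), it remains to show that
\begin{equation}\label{e:layer}
\tfib_\lambda\ \tfib_{T\subset z}\ \Sp X_\lambda(T)\quad\text{is }\big(jm+\delta\max(j,k-1)\big)\text{-connective}.
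\end{equation}

For $I\subset\ul k\times\ul j$, let $O_I\subset E^k$ be the open set where $z_a\notin N_i$ for all $(i,a)\notin I$. Put $I_a=\{i:(i,a)\in I\}$. Call $I$ \emph{allowed} for $(\lambda,T)$ if $\lambda$ restricts to the discrete partition of $I_a$ whenever $z_a\in T$. Then $X_\lambda(T)$ is the union of the allowed $O_I$, and $O_I\cap O_J=O_{I\cap J}$. Filtering by $|I|$, we see that the diagram $\Sp X_\lambda(T)$ is built from diagrams indexed by $I$, with value
\[
\Theta_I=\operatorname{cofib}\Big(\Sp\bigcup_{J\subsetneq I}O_J\to\Sp O_I\Big)
\]
where $I$ is allowed, and $0$ elsewhere. By general position, $\Theta_I$ is $q|I|$-connective.

The total fibre over $T$ of the $I$-th diagram is $\Theta_I\otimes D_1\otimes\dots\otimes D_j$. Here $D_a(\lambda)$ is $0$ if $\lambda$ is discrete on $I_a$, and is $\bS^{-1}$ otherwise. So we may assume $|I_a|\ge2$ for all $a$.

Decompose $D_a$ by \eqref{e:elem} on the poset of partitions of $I_a$. The coefficient $L_\mu$ vanishes for $\mu$ discrete. Otherwise it is the fibre of $\bS^{-1}\to\mathrm{Map}(\Pi_+,\bS^{-1})$, where $\Pi$ is the nerve of the poset of non-discrete partitions strictly below $\mu$. As $\dim\Pi\le|I_a|-3$, the spectrum $L_\mu$ is $(1-|I_a|)$-connective.

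Put $s=\sum_a(|I_a|-1)=|I|-j$, so that $s\ge j$. The tensor product of the $D_a$ is built from diagrams $L[\mu_1\vee\dots\vee\mu_j]$. Here $L$ is $(-s)$-connective, and $\mu_a$ is a partition of $I_a$ extended by singletons. Such a diagram has zero total fibre unless the join is $\hat1$, which forces $s\ge k-1$. So each $I$ which contributes has $s\ge\max(j,k-1)$, and its contribution has connectivity at least
\[
q|I|-s=jm+(q-1)s-pj\ \ge\ jm+(q-1-p)s=jm+\delta s.
\]
This proves \eqref{e:layer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Write $P_k(A)=P_kF_{X(A)}(S^0)$. The functor $P_1(A)\simeq Q(E_+)$ is constant, and $\cD_r$ is cofiltered, hence contractible. For $k\ge2$, Proposition~\ref{p:der} and \eqref{e:princ} give fibre sequences
\[
P_k(A)\longrightarrow P_{k-1}(A)\longrightarrow\Omega^\infty\Sigma\big(K_k(X(A))_{h\Sy_k}\big),
\]
natural in $A$. By Proposition~\ref{p:amb} and induction on $k$, the map $P_k(M)\to\lim_{\cD_r}P_k$ is $(r+1)\delta$-connected. In both towers, the connectivity of the map from stage $k$ to stage $k-1$ tends to infinity. So we may pass to the limit in $k$. With Proposition~\ref{p:local}, we find that
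\[
\Gamma(\PSub)\longrightarrow\lim_{A\in\cD_r}\Gamma(X(A))\simeq\cG^{(r)}
\]
is $(r+1)\delta$-connected. Hence $\Gamma(\PSub)\simeq\cG$, and this equivalence takes $\sigma$ to the scanning map. Since $h=2$ here, parts (1) and (2) follow from Theorem~\ref{C}.

We have also proved the connectivity statement in (3). If $A$ is a collar, then $\Th(A)$ and $H(A)$ are contractible, which gives $\cG^{(0)}$. For an isotopy invariant functor which is contractible on collars, the limit over $\cD_1$ is the space of compactly supported sections with the values on discs as fibres. This is the case $j=1$ of the classification used in (b). Applying it to $Q\Th$ and to $H\simeq\Th$ gives the formula for $\cG^{(1)}$.
\end{proof}

\subsection*{Open questions}
\begin{enumerate}
\item When $2p>m-2$, Theorem~\ref{C} holds but the estimates of Proposition~\ref{p:amb} give no convergence. Does $\Gamma(\PSub)$ still have a description by scanning?
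\item Theorem~\ref{B} only needs hypotheses on spectra. Do they hold for unlinked circles in a $3$-manifold, where Theorem~\ref{t:GK} gives no information?
\item For closed $M$, how do the principal fibrations of Theorem~\ref{B} depend on the component $n$? An answer should give a homotopy-theoretic explanation of the periodicity found in \cite{Gu}.
\end{enumerate}

\section{The stable homology of symmetric diffeomorphism groups}

Assume that we are in situation (I) or (II). Let $D$ be an open subgroup of $\Diff_\partial(M)$ which preserves the spaces $\PSub_S$. In situation (II) one can take all orientation-preserving diffeomorphisms, or all diffeomorphisms if $M$ is not orientable. The \emph{symmetric diffeomorphism group} $\mathrm{SDiff}_n\subset D$ is the stabilizer of a point of $\Sub_n$. Stability and periodicity for groups of this kind are studied in \cite{Ti,Pa2,Gu}, and the question of their stable homology is raised in \cite[\S1.4]{Pa2}.

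\begin{cor}
There is a fibration $\Gamma_n(\PSub)\to\mathcal B_n\to BD$ and a map $B\mathrm{SDiff}_n\to\mathcal B_n$ over $BD$ which is split injective on integral homology and an isomorphism in degrees $d\le n/h$. If $2p\le m-2$, the fibre is $\cG_n$ and the range is $d\le n/2$.
\end{cor}

\begin{proof}
By isotopy extension, the orbit map $D\to\Sub_n$ is a surjective fibration with fibre $\mathrm{SDiff}_n$. So $B\mathrm{SDiff}_n\simeq(\Sub_n)_{hD}$. The group $D$ acts on the co$\FI$-space $\PSub$, and hence on $\Gamma_n(\PSub)$. Let $\mathcal B_n$ be the homotopy quotient. The map $\Sp\sigma$ and its left inverse are natural, so they are $D$-equivariant. The cofibre of $\Sp\sigma$ is $(n+1)/h$-connective by the proof of Theorem~\ref{B}. Homotopy orbits preserve both the splitting and this connectivity.
\end{proof}

\begin{thebibliography}{CMT}

\bibitem[AC]{AC} G. Arone and M. Ching, \emph{Operads and chain rules for the calculus of functors}, Ast\'erisque 338 (2011).

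\bibitem[AK]{AK} S. Ahearn and N. Kuhn, \emph{Product and other fine structure in polynomial resolutions of mapping spaces}, Algebr. Geom. Topol. 2 (2002).

\bibitem[Ar]{Ar} K. Arro, \emph{FI-calculus and representation stability}, arXiv:2306.13597.

\bibitem[Au]{Au} A. Aumonier, \emph{The moduli space of maps from hypersurfaces and its Goodwillie tower}, arXiv:2610.28809.

\bibitem[BE]{BE} M. Barratt and P. Eccles, \emph{$\Gamma^+$-structures I: a free group functor for stable homotopy theory}, Topology 13 (1974).

\bibitem[BP]{BP} M. Barratt and S. Priddy, \emph{On the homology of non-connected monoids and their associated groups}, Comment. Math. Helv. 47 (1972).

\bibitem[Bu]{Bu} F. Buryak, \emph{Representation stability of string links and manifold links}, arXiv:2609.20470.

\bibitem[CMT]{CMT} F. Cohen, J. P. May and L. Taylor, \emph{Splitting of certain spaces $CX$}, Math. Proc. Cambridge Philos. Soc. 84 (1978).

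\bibitem[Dw]{Dw} W. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology 13 (1974).

\bibitem[El]{El} R. Eldred, \emph{Cosimplicial models for the limit of the Goodwillie tower}, arXiv:1108.0114.

\bibitem[GK]{GK} T. Goodwillie and J. Klein, \emph{Multiple disjunction for spaces of smooth embeddings}, J. Topol. 8 (2015).

\bibitem[Go2]{Go2} T. Goodwillie, \emph{Calculus II: analytic functors}, K-Theory 5 (1992).

\bibitem[Go3]{Go3} T. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003).

\bibitem[Gu]{Gu} N. Gu\`es, \emph{Periodicity in the homology of moduli spaces of disconnected submanifolds}, arXiv:2512.11637.

\bibitem[GW]{GW} T. Goodwillie and M. Weiss, \emph{Embeddings from the point of view of immersion theory: Part II}, Geom. Topol. 3 (1999).

\bibitem[Kn]{Kn} B. Knudsen, \emph{Higher enveloping algebras}, Geom. Topol. 22 (2018).

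\bibitem[Kr]{Kr} F. Kranhold, \emph{Configuration spaces of clusters as $E_d$-algebras}, arXiv:2104.02729.

\bibitem[Ku]{Ku} A. Kupers, \emph{Homological stability for unlinked circles in a 3-manifold}, arXiv:1310.8580.

\bibitem[Mc]{Mc} D. McDuff, \emph{Configuration spaces of positive and negative particles}, Topology 14 (1975).

\bibitem[Na]{Na} M. Nakaoka, \emph{Decomposition theorem for homology groups of symmetric groups}, Ann. of Math. 71 (1960).

\bibitem[Pa1]{Pa1} M. Palmer, \emph{Homological stability for moduli spaces of disconnected submanifolds, I}, Algebr. Geom. Topol. 21 (2021).

\bibitem[Pa2]{Pa2} M. Palmer, \emph{Stability for moduli spaces of manifolds with conical singularities}, arXiv:1807.07558.

\bibitem[Pe]{Pe} O. Penrose, \emph{Convergence of fugacity expansions for classical systems}, in Statistical Mechanics: Foundations and Applications, Benjamin, 1967.

\bibitem[Se1]{Se1} G. Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973).

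\bibitem[Se2]{Se2} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974).

\bibitem[Ti]{Ti} U. Tillmann, \emph{Homology stability for symmetric diffeomorphism and mapping class groups}, Math. Proc. Cambridge Philos. Soc. 160 (2016).

\bibitem[We]{We} M. Weiss, \emph{Embeddings from the point of view of immersion theory: Part I}, Geom. Topol. 3 (1999).

\end{thebibliography}
\end{document}
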